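# Spectral uniqueness of ancient ovals by a volume contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Du and Zhu proved that a $k$-oval is determined by the unstable and neutral modes of its profile at one sufficiently negative time. We give a short proof, in all dimensions and under weaker hypotheses. The main point is that, along the renormalized flow, a weighted volume of the region between two solutions decays exponentially, up to a source supported in a fixed ball. This replaces the whole analysis of the tip and collar regions. Reflection symmetry and Lipschitz stability follow from the same estimate.

## 1. Introduction

### 1.1. The theorem

Fix $1\le k\le n-1$ and put $d=n-k$. Write $x=(y,z)\in\mathbb R^k\times\mathbb R^{d+1}$ and $r=|z|$. For an ancient convex mean curvature flow $M_t=\partial K_t$, the renormalized flow is
$$\bar M_\tau=\partial\bar K_\tau,\qquad \bar K_\tau=e^{\tau/2}K_{-e^{-\tau}}.$$
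We call a set or a flow *symmetric* if it is invariant under $O(d+1)$ acting on $z$. The *profile* $v(y,\tau)$ of a symmetric flow is the radius of the slice of $\bar K_\tau$ over $y$, and is $0$ if the slice is empty. It is concave in $y$ where it is positive.

A *$k$-oval* is an ancient noncollapsed flow such that $\bar M_\tau\to\mathbb R^k\times S^d(\sqrt{2d})$ as $\tau\to-\infty$, with the locally smooth expansion
$$v=\sqrt{2d}-\frac{\sqrt{2d}}{4|\tau|}\,(|y|^2-2k)+o(|\tau|^{-1}).\tag{1.1}$$
Such flows are convex [HK, Theorem 1.10]. They are also compact and, with the axis placed at $\{z=0\}$, symmetric [DZ, Theorem 1.8]. This is the standing setting of [CDZ], and the symmetry is needed even to state their theorem.

Let $\|\cdot\|$ be the norm of $\mathcal H=L^2(\mathbb R^k,e^{-|y|^2/4}dy)$, and let $\mathcal L=\Delta-\frac12y\cdot D+1$. Let $\Pi=\mathfrak p_++\mathfrak p_0$ be the orthogonal projection onto the polynomials of degree at most two. Then $\mathcal L\ge0$ on the range of $\Pi$ and $\mathcal L\le-\frac12$ on its kernel.

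Fix any $\theta\in(0,1]$ and a smooth cutoff $\chi$ with $\chi=0$ on $[0,\frac58\theta]$ and $\chi=1$ on $[\frac78\theta,\infty)$. Put $v_{\mathcal C}=v\chi(v)$. A $k$-oval is *$\kappa$-quadratic at $\tau_0$* if
$$\Big\|v_{\mathcal C}(\tau_0)-\sqrt{2d}+\frac{\sqrt{2d}}{4|\tau_0|}(|y|^2-2k)\Big\|\le\frac{\kappa}{|\tau_0|},\tag{Q1}$$
$$\|v(\tau)-\sqrt{2d}\|_{C^4(B(0,2|\tau|^{1/100}))}\le|\tau|^{-1/50}\quad\text{for }\tau\in[2\tau_0,\tau_0].\tag{Q2}$$

**Theorem 1 (spectral uniqueness).** *There is $\tau_*=\tau_*(n,\chi)>-\infty$ with the following property. If two $k$-ovals satisfy* (Q2) *at some $\tau_0\le\tau_*$, and $\Pi v^1_{\mathcal C}(\tau_0)=\Pi v^2_{\mathcal C}(\tau_0)$, then they coincide.*

This contains the main theorem of Choi, Du and Zhu [CDZ, Theorem 1.3], which also assumes (Q1) with $\kappa$ small.

### 1.2. Earlier work

Uniqueness of ovals was proved by Angenent, Daskalopoulos and Sesum for $k=1$ [ADS], and by Du and Haslhofer under an additional $SO(k)$ symmetry [DH]. Spectral uniqueness was proved for $k=2$, $n=3$ in [CDDHS], and in general in [CDZ]. The proof in [CDZ] uses:

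- uniform sharp asymptotics in three regions;
- a tensor maximum principle for an almost-concavity of $v^2$;
- Gaussian asymptotics in a collar;
- two coupled energy estimates in different coordinates.

Bamler and Lai [BL1, BL2] later classified all ancient asymptotically cylindrical flows, parametrizing ovals by an invariant at $\tau=-\infty$. To compare two flows they use high-order expansions, a leading mode condition, an induction over thresholds, and a stability estimate for the bowl soliton. The alternative classification of $k$-ovals in [CDZhao] takes [CDZ, Theorem 1.3] as an input. Choi and Haslhofer [CH] give a short proof that flows with the expansion (1.1) are compact and noncollapsed, but do not reprove uniqueness of ovals.

### 1.3. What is new

Call an ancient, smooth, compact, convex, symmetric flow *$\varepsilon$-cylindrical up to $\tau_0$* if
$$|v(y,\tau)-\sqrt{2d}|\le\varepsilon\qquad\text{for }|y|\le1/\varepsilon,\ \tau\le\tau_0 .$$
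We deduce Theorem 1 from the following estimate, which assumes neither noncollapsing nor (1.1). Put $m=2n+10$.

**Theorem 2.** *There are $\varepsilon>0$ and $C<\infty$, depending only on $n$ and $\chi$, such that any two flows that are $\varepsilon$-cylindrical up to $\tau_0$ satisfy*
$$\int_{\bar K^1_\tau\triangle\bar K^2_\tau}(1+|y|)^{-m}\,dx\le Ce^{(\tau_0-\tau)/4}\,\big\|\Pi(v^1_{\mathcal C}-v^2_{\mathcal C})(\tau_0)\big\|\qquad\text{for all }\tau\le\tau_0.$$

The idea is to measure the difference of two flows by volume. For convex flows,
$$\frac d{dt}|K^1_t\setminus K^2_t|=-\int_{M^1_t\setminus K^2_t}H+\int_{M^2_t\cap\operatorname{int}K^1_t}H\le0 .$$
This is a form of the classical fact that total mean curvature is monotone under inclusion of convex bodies. It holds however large the curvature is at the tips. We prove a version with a decaying weight (Section 3), using two scalar maximum principles (Section 2). Under renormalization the weight produces exponential decay outside a fixed ball. Duhamel's formula for $\mathcal L$ then finishes the proof (Section 4).

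The argument never uses the shape or position of the tips. It needs no bowl soliton, shrinker barriers, Harnack inequality, Merle–Zaag lemma, or ODE for the neutral modes.

Some ingredients have familiar origins. Lemma 3 is a traced form of the quadratic concavity introduced in [ADS]. Identity (3.2) is a weighted form of a classical identity for foliations. Section 4 is a Lyapunov–Perron estimate, and Lemma 8 is the usual rigidity argument for Huisken's formula.

### 1.4. Standard results used

We use avoidance, forward uniqueness and strict convexity for compact convex flows, together with the following.

* **Interior estimates.** A mean curvature flow that is locally a graph with bounded gradient has interior bounds on all higher derivatives [EH]. For a linear uniformly parabolic equation whose coefficients are bounded with all derivatives, the interior derivatives of a solution are bounded by its space-time $L^1$ norm [Li].
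* **Monotonicity** [Hu]. Along the renormalized flow,
$$\frac d{d\tau}\int_{\bar M_\tau}e^{-|x|^2/4}=-\int_{\bar M_\tau}\big(H-\tfrac12x\cdot\nu\big)^2e^{-|x|^2/4}.$$
* **Mean convex shrinkers** [Hu], [CM, Theorem 0.17]. A smooth complete connected embedded hypersurface with polynomial volume growth and $H=\frac12x\cdot\nu\ge0$ is a hyperplane through $0$, or a rotation of $\mathbb R^j\times S^{n-j}(\sqrt{2(n-j)})$ with $0\le j<n$.

Throughout, $\varepsilon$ is small depending on $n$ and $\chi$. Unless indicated otherwise, constants $C$ depend only on $n$ and $\chi$, and in particular not on $\varepsilon$.

## 2. Two curvature inequalities

Let $\nu$ be the outward normal, $A=\nabla\nu\ge0$ and $H=\operatorname{tr}A$. We write $\nabla$ for tangential derivatives and $D$ for Euclidean ones.

On a smooth convex symmetric hypersurface, $\nu=(\nu_y,\mu z)$ for a function $\mu$. This function is smooth even on the axis, because $\nu_{z_a}$ vanishes on $\{z_a=0\}$ and $\nabla z_a\ne0$ there. Differentiating $\nu_{z_a}=\mu z_a$ gives
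$$z_a\nabla\mu=(A-\mu)\nabla z_a,\qquad\text{hence}\qquad r\nabla\mu=(A-\mu)\nabla r.\tag{2.1}$$
So every vector $(0,\xi)$ with $\xi\perp z$ is a principal direction with curvature $\mu$. We call these directions *rotational*. They form a space of dimension $d$ off the axis and $d+1$ on it. Put
$$h=H-d\mu\ge0,\qquad s=|\nu_y|^2=1-\mu^2r^2 .$$
Off the axis, $|\nabla r|^2=s$ and $\nabla r$ is orthogonal to the rotational directions. By convexity,
$$A(\nabla r,\nabla r)\le hs,\qquad|A|^2\le d\mu^2+h^2.\tag{2.2}$$

Along the unrenormalized flow let $\Box=\partial_t-\Delta_{M_t}$. Recall that $\Box x=0$, $\Box\nu=|A|^2\nu$ and $\Box H=|A|^2H$. Therefore
$$\Box r^2=-2(d+s),\qquad\Box|y|^2=-2(k-s),\qquad\Box s\le2|A|^2s.\tag{2.3}$$
Applying $\Box$ to $\nu_{z_a}=\mu z_a$, multiplying by $z_a$ and summing, we get
$$\Box\mu=|A|^2\mu+\tfrac2r\,\nabla r\cdot\nabla\mu\qquad(r>0).\tag{2.4}$$

**Lemma 3.** *Every ancient compact convex symmetric flow satisfies $h\ge\mu s$.*

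*Proof.* By strict convexity, $\mu>0$. Put $g=h/\mu=H/\mu-d$ and $Z=s-g\le1$, and let $\Box'=\Box-2\nabla\log\mu\cdot\nabla$. We work on the set $\{Z>0\}$. There $h<\mu$, so $r>0$ and $0\le A\le\mu$.

By the quotient rule, (2.4), (2.1) and (2.2),
$$\Box'g=-\frac{2(d+g)}{r}\,\nabla r\cdot\nabla\log\mu\ge\frac{2s}{r^2}(d+g)(1-g).$$
By (2.1) we have $\nabla s=-2\mu r\,A\nabla r$, so
$$-2\nabla\log\mu\cdot\nabla s=4\langle(A-\mu)\nabla r,A\nabla r\rangle\le0.$$
Also $|A|^2\le\mu^2(d+g)$ and $\mu^2=(1-s)/r^2$. Hence $\Box's\le\frac{2s}{r^2}(d+g)(1-s)$. Subtracting,
$$\Box'Z\le-\frac{2s(d+g)}{r^2}Z\le-\frac{2Z^2}{r^2}.$$

Fix a time $t_0$ and let $W=1+t_0-t+|x|^2$ for $t\le t_0$. We have $\Box W=-(2n+1)$ and $|\nabla\log W|\le2/r$, while (2.1) gives $|\nabla\log\mu|\le1/r$. Thus $\Box'\log W\ge-(2n+5)/r^2$.

Let $\delta>0$. If $Z-\delta\log W$ is positive somewhere on $\{t\le t_0\}$, it attains a positive maximum, and at that point $2Z^2\le(2n+5)\delta$. In either case $Z\le\delta\log W+\sqrt{(n+3)\delta}$ everywhere. Let $\delta\to0$. ∎

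Now suppose the flow is $\varepsilon$-cylindrical up to $\tau_0$. Concavity along rays gives $v\le\sqrt{2d}+\varepsilon+2\varepsilon^2|y|$. So for $\tau\le\tau_0$,
$$B_1\subset\bar K_\tau\subset\{r^2\le2d+1+\varepsilon^2|y|^2\}.\tag{2.5}$$

**Lemma 4.** *If the flow is $\varepsilon$-cylindrical up to $\tau_0$, then $1/\mu\le C(r+\varepsilon|y|)$ on $\bar M_\tau$ for all $\tau\le\tau_0$.*

*Proof.* We work on the unrenormalized flow, for $t\le-e^{-\tau_0}$. By (2.5),
$$P:=(2d+2)|t|+2\varepsilon^2|y|^2-r^2\ \ge\ |t|+\varepsilon^2|y|^2\ \ge\ \frac{r^2}{2d+1}.$$
Let $\Box_*=\Box-\frac2r\nabla r\cdot\nabla$. By (2.3), (2.4) and the identity $\nabla r\cdot\nabla|y|^2=-2\mu r\,y\cdot\nu_y$,
$$\Box_*\mu\ge0,\qquad\Box_*r^{-1}=d\,r^{-3},\qquad\Box_*r^2=-2d-6s,\qquad\Box_*|y|^2=-2(k-s)+4\mu\,y\cdot\nu_y .$$
Since $x\cdot\nu\ge0$, we have $\mu\,y\cdot\nu_y\ge-\mu^2r^2\ge-1$. For small $\varepsilon$ it follows that $\Box_*P\ge6s-3$.

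For constants $\lambda,\delta>0$, the function $F=\lambda\mu+P+\delta/r$ attains its space-time minimum, at a point off the axis. There $\Box_*F\le0$, so $s\le\frac12$. Thus $\mu^2r^2\ge\frac12$ and $\mu^2P\ge c_0:=1/(4d+2)$ at that point. Hence
$$\min F\ge\max(\lambda\mu,P)\ge(\lambda^2\mu^2P)^{1/3}\ge(c_0\lambda^2)^{1/3}.$$
Letting $\delta\to0$, we find $\lambda\mu+P\ge(c_0\lambda^2)^{1/3}$ everywhere, for every $\lambda>0$.

At any given point choose $\lambda$ with $c_0\lambda^2=8P^3$. This yields $\mu^{-2}\le8P/c_0$. After renormalizing, $1/\mu\le C(1+\varepsilon|y|)$. Finally, each point of $\bar M_\tau$ has $r\ge1$ or $\varepsilon|y|\ge1$. ∎

The conclusions of Lemmas 3 and 4 are invariant under dilations about the origin.

## 3. The volume contraction

The first step concerns two fixed convex bodies.

**Lemma 5.** *Let $K_1,K_2$ be smooth compact convex symmetric bodies with $0$ in their interiors, and let $\phi=\phi(y)>0$ be smooth. Assume that $h\ge\mu s$ on $\partial K_2$. Assume also that $3|D\phi|\le\mu\phi$ on $\partial K_1$ and on each hypersurface $K_1\cap\lambda\partial K_2$, $\lambda\ge1$. Then*
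$$\int_{\partial K_1\setminus K_2}\phi H-\int_{\partial K_2\cap\operatorname{int}K_1}\phi H\ \ge\ -n\int_{K_1\setminus K_2}\Big(|D^2\phi|+\frac{|D\phi|^2}{\phi}\Big).\tag{3.1}$$

*Proof.* The hypersurfaces $\lambda\partial K_2$, $\lambda>0$, foliate $\mathbb R^{n+1}\setminus\{0\}$. Let $N$ be their outward unit normal, and mark their geometric quantities with a tilde, so that $\tilde H=\operatorname{div}N$. We apply the divergence theorem to
$$X=\phi\,(\tilde HN-D_NN)+(N\cdot D\phi)N-D\phi .$$
Note that $X\cdot N=\phi\tilde H$.

*Step 1: the divergence.* We have $\operatorname{div}(\tilde HN-D_NN)=\tilde H^2-\partial_iN_j\,\partial_jN_i=\tilde H^2-|\tilde A|^2$. The two terms $D_NN\cdot D\phi$ in $\operatorname{div}X$ cancel, leaving
$$\operatorname{div}X=\phi\,(\tilde H^2-|\tilde A|^2)+2\tilde H\,N\cdot D\phi-\operatorname{tr}_{N^\perp}D^2\phi.\tag{3.2}$$
By (2.2), $\tilde H^2-|\tilde A|^2\ge2d\tilde\mu\tilde h$. Since $\phi$ depends only on $y$, we have $|N\cdot D\phi|\le\sqrt{\tilde s}\,|D\phi|$. On $K_1\setminus K_2$ the two hypotheses give
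$$2\tilde H\,|N\cdot D\phi|\le d\tilde\mu^2\tilde s\,\phi+d\frac{|D\phi|^2}\phi+2\tilde h|D\phi|\le2d\tilde\mu\tilde h\,\phi+d\frac{|D\phi|^2}\phi .$$
Therefore
$$\operatorname{div}X\ge-n\big(|D^2\phi|+|D\phi|^2/\phi\big)\quad\text{on }K_1\setminus K_2.\tag{3.3}$$

*Step 2: the flux through $\Sigma=\partial K_1$.* Let $\alpha$ be the angle between $N$ and the normal $\nu$ of $\Sigma$. Both have positive inner product with $x$, so $\alpha<\pi$. Put $c=\cos\alpha$ and $\beta=\alpha/\sin\alpha$. Then $\beta$ is a smooth function of $c\in(-1,1]$, and $\beta'(c)\sin^2\alpha=c\beta-1$. Consider the smooth tangent field
$$Y=\beta N^\top,\qquad N^\top=N-c\nu .$$
We claim that
$$I:=\phi H-X\cdot\nu+\operatorname{div}_\Sigma(\phi Y)\ge0.\tag{3.4}$$

Where $\alpha=0$, we have $Y=0$ and $\operatorname{div}_\Sigma Y=\tilde H-H$, so $I=0$. Elsewhere write
$$N=c\nu+\sin\alpha\;e,\qquad\nu=cN+\sin\alpha\;e',$$
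with unit vectors $e\perp\nu$ and $e'\perp N$. Then $N^\top=\sin\alpha\;e=\sin^2\!\alpha\,N-c\sin\alpha\;e'$. With $b=D_NN\cdot\nu$ we get
$$\operatorname{div}_\Sigma N^\top=\tilde H-cb-\sin^2\!\alpha\,\tilde A(e',e')-cH,$$
$$N^\top\cdot\nabla c=\sin^2\!\alpha\,\big(b-c\tilde A(e',e')+A(e,e)\big).$$
Hence
$$\operatorname{div}_\Sigma Y=\beta\tilde H-c\beta H-b+(c-\beta)\tilde A(e',e')+(c\beta-1)A(e,e).$$
Since $X\cdot\nu=\phi(c\tilde H-b)+(cN-\nu)\cdot D\phi$, the terms containing $b$ cancel in $I$:
$$I=\phi(1-c\beta)\big(H-A(e,e)\big)+\phi(\beta-c)\big(\tilde H-\tilde A(e',e')\big)+(\alpha e+\nu-cN)\cdot D\phi .$$

We estimate the three terms. For the first,
$$1-c\beta=1-\alpha\cot\alpha=\sum_{j\ge1}\frac{2\alpha^2}{j^2\pi^2-\alpha^2}\ge\frac{\alpha^2}3 .$$
Also $H-A(e,e)\ge\mu$, because $e\in\operatorname{span}(N,\nu)$ is orthogonal to the rotational directions. The second term is nonnegative by convexity, as $\beta\ge1$. In the third, the vector
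$$\alpha e+\nu-cN=\int_0^\alpha2\sin\vartheta\,(\sin\vartheta\;e+\cos\vartheta\;\nu)\,d\vartheta$$
has length at most $\alpha^2$. Thus $I\ge\alpha^2(\frac13\mu\phi-|D\phi|)\ge0$, which proves (3.4).

*Step 3: integration.* By Sard's theorem, $\lambda\partial K_2$ is transverse to $\Sigma$ for almost every $\lambda>1$. For such $\lambda$, the field $Y$ points into $\Sigma\setminus\lambda K_2$ along its boundary. So $\int_{\Sigma\setminus\lambda K_2}\operatorname{div}_\Sigma(\phi Y)\le0$. By (3.4) and the divergence theorem,
$$\int_{\Sigma\setminus\lambda K_2}\phi H\ \ge\ \int_{\Sigma\setminus\lambda K_2}X\cdot\nu=\int_{\lambda\partial K_2\cap\operatorname{int}K_1}\phi\tilde H+\int_{K_1\setminus\lambda K_2}\operatorname{div}X .$$
Insert (3.3) and let $\lambda\downarrow1$. ∎

Now take two flows that are $\varepsilon$-cylindrical up to $\tau_0$, with profiles $v_1,v_2$. Put
$$w=v_1-v_2,\qquad\phi=(\Lambda^2+|y|^2)^{-m/2},$$
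$$V(\tau)=\int_{\bar K^1_\tau\triangle\bar K^2_\tau}\phi\,dx=|B_1^{d+1}|\int_{\mathbb R^k}\phi\,|v_1^{d+1}-v_2^{d+1}|\,dy .$$
By (2.5) and $m>n+1$, the function $V$ is bounded on $(-\infty,\tau_0]$.

**Proposition 6.** *There is $\Lambda=\Lambda(n)$ such that, if $\varepsilon\le1/(4\Lambda)$, then $V$ is locally Lipschitz and*
$$V'\le-V+C\int_{|y|\le\Lambda}|w|\,dy\qquad\text{for a.e. }\tau\le\tau_0 .$$

*Proof.* Write $K_i=\bar K^i_\tau$. By Lemma 4, its dilation invariance, and (2.5) for $K_1$, there is $C_1=C_1(n)$ such that
$$1/\mu\le C_1(1+\varepsilon|y|)\quad\text{on }\partial K_1\text{ and on every }K_1\cap\lambda\partial K_2 .$$
Moreover $|D\phi|\le2m\phi/(\Lambda+|y|)$ and $|D^2\phi|\le C(n)\Lambda^{-2}\phi$. Fix $\Lambda\ge6mC_1$ so large that $n(|D^2\phi|+|D\phi|^2/\phi)\le\phi$, and that $\varepsilon\le1/(4\Lambda)$ implies the smallness used in Section 2. Then $3|D\phi|\le\mu\phi$ on these hypersurfaces. Together with Lemma 3, this verifies the hypotheses of Lemma 5.

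Let $\varrho_i(\omega,\tau)$, $\omega\in S^n$, be the radial functions of the two bodies. They are smooth, and
$$\int_{K_1\setminus K_2}\phi=\int_{S^n}\Big(\int_{\varrho_2}^{\varrho_1}\phi(\lambda\omega)\lambda^n\,d\lambda\Big)_+d\omega .$$
This is locally Lipschitz in $\tau$. For a.e. $\tau$ its derivative is obtained by differentiating on the set $\{\varrho_1>\varrho_2\}$. The outward normal velocity is $\frac12x\cdot\nu-H$. Integrating the $x\cdot\nu$ terms along rays and using (3.1), we get
$$\begin{aligned}\frac d{d\tau}\int_{K_1\setminus K_2}\phi&=\frac12\int_{K_1\setminus K_2}\operatorname{div}(\phi x)-\int_{\partial K_1\setminus K_2}\phi H+\int_{\partial K_2\cap\operatorname{int}K_1}\phi H\\&\le\int_{K_1\setminus K_2}\Big(\frac{n+3}2-\frac m2\,\frac{|y|^2}{\Lambda^2+|y|^2}\Big)\phi .\end{aligned}$$
Since $m=2n+10$, the bracket is at most $-1$ for $|y|\ge\Lambda$. For $|y|\le\Lambda$ it is bounded, and $|v_1^{d+1}-v_2^{d+1}|\le C|w|$. Now add the same inequality with the two flows exchanged. ∎

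## 4. Proof of Theorem 2

We first record a standard regularity fact.

**Lemma 7.** *Suppose an ancient compact convex flow has $B_1\subset\bar K_\tau$. Then $\bar K_{\tau-\sigma}\subset2\bar K_\tau$ for $0\le\sigma\le\log(1+\frac1{8n})$. Moreover $|\nabla^jA|\le C(n,j,R)$ on $\bar M_\tau\cap B_R$ for all $j$ and $R$.*

*Proof.* Rescale so that $\tau=0$, and let $-1-\frac1{8n}\le t\le-1$. Then $B_1\subset K_t$. If $x\in K_t$, then $B_{1/2}(x/2)\subset K_t$ by convexity, so $x/2\in K_{-1}$ by avoidance. This gives the first claim.

For $x\in M_{-1}$, it follows that over the disc $B_1\cap x^\perp$ the upper boundary of $K_t$ is the graph of a nonnegative concave function, whose value at the centre is at most $2|x|$. Its gradient is at most $C|x|$ on the concentric disc of radius $\frac12$. The interior estimates give the second claim. ∎

The renormalized flow is autonomous, so we may assume $\tau_0=0$. Put
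$$S=\sup_{\tau\le0}e^{\tau/4}V(\tau)<\infty .$$

*Step 1: interior estimates.* Each $u=v_i-\sqrt{2d}$ solves
$$u_\tau=\mathcal Lu-\frac{D^2u(Du,Du)}{1+|Du|^2}-\frac{u^2}{2(\sqrt{2d}+u)}.\tag{4.1}$$
Let $|y_0|\le1/(2\varepsilon)$ and $\tau\le0$. The functions $\tilde v_i(y,\sigma)=v_i(y+e^{\sigma/2}y_0,\tau+\sigma)$ are profiles of translated and rescaled flows, so they solve the same equation as $v_i$. They are concave and $\varepsilon$-close to $\sqrt{2d}$ on $B_2\times[-1,0]$. By Lemma 7, all their derivatives are uniformly bounded on $B_1\times[-1,0]$.

Hence the difference of any two of the three solutions $\tilde v_1,\tilde v_2,\sqrt{2d}$ solves a linear uniformly parabolic equation there, with uniformly smooth coefficients. The $L^1$ interior estimate gives, for $|y|\le1/(2\varepsilon)$ and $\tau\le0$,
$$|v_i-\sqrt{2d}|+|Dv_i|+|D^2v_i|\le C\varepsilon,$$
$$|w|+|Dw|+|D^2w|\le C(1+|y|)^m\sup_{[\tau-1,\tau]}V\le C(1+|y|)^mSe^{-\tau/4}.$$

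Let $0\le\eta(y)\le1$ be a smooth radial cutoff with $\eta=1$ for $|y|\le1/(4\varepsilon)$, $\eta=0$ for $|y|\ge1/(2\varepsilon)$, and $|D\eta|+|D^2\eta|\le C\varepsilon$. Put $f=\eta w$ and $E=(\partial_\tau-\mathcal L)f$. Subtracting the two equations (4.1) and using the bounds above, we get $|E|\le C\varepsilon(1+|y|)^{m+1}Se^{-\tau/4}$. Thus
$$\|E(\tau)\|\le C\varepsilon Se^{-\tau/4}.$$

*Step 2: Duhamel's formula.* We solve for $\Pi f$ backwards from time $0$. We solve for $(1-\Pi)f$ forwards from $-\infty$, which is allowed because $\|f\|$ is bounded. This gives
$$\begin{aligned}\|f(\tau)\|&\le\|\Pi f(0)\|+\int_\tau^0\|E(\sigma)\|\,d\sigma+\int_{-\infty}^\tau e^{(\sigma-\tau)/2}\|E(\sigma)\|\,d\sigma\\&\le\big(\|\Pi f(0)\|+C\varepsilon S\big)e^{-\tau/4}.\end{aligned}$$
Since $V$ is bounded and $f=w$ for $|y|\le\Lambda$, Proposition 6 gives $V(\tau)\le C\int_{-\infty}^\tau e^{\sigma-\tau}\|f(\sigma)\|\,d\sigma$. Therefore
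$$S\le C\|\Pi(\eta w)(0)\|+C\varepsilon S.\tag{4.2}$$

*Step 3: changing the cutoff.* Put $w_{\mathcal C}=v^1_{\mathcal C}-v^2_{\mathcal C}$. The derivative of $v\mapsto v\chi(v)$ is bounded and vanishes near $0$, and $v_i\ge1$ on the support of $\eta$. So
$$|w_{\mathcal C}|+|\eta w|\le C|v_1^{d+1}-v_2^{d+1}|.\tag{4.3}$$
Also $w_{\mathcal C}=\eta w$ for $|y|\le1/(4\varepsilon)$. Hence
$$\|\Pi(w_{\mathcal C}-\eta w)(0)\|\le C\int_{|y|\ge1/(4\varepsilon)}|y|^2e^{-|y|^2/4}\,|v_1^{d+1}-v_2^{d+1}|\,dy\le C\varepsilon V(0)\le C\varepsilon S .$$
So (4.2) also holds with $w_{\mathcal C}$ in place of $\eta w$. Fixing $\varepsilon$ small, we absorb the term $C\varepsilon S$ and obtain
$$S\le C\|\Pi(\eta w)(0)\|\qquad\text{and}\qquad S\le C\|\Pi w_{\mathcal C}(0)\|.\tag{4.4}$$
The second inequality is Theorem 2. ∎

## 5. Proof of Theorem 1

**Lemma 8.** *For every small $\varepsilon>0$ there is $\tau_*$ such that every $k$-oval satisfying* (Q2) *at some $\tau_0\le\tau_*$ is $\varepsilon$-cylindrical up to $\tau_0$.*

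*Proof.* Otherwise there are counterexamples with profiles $v_j$ and times $\tau_0^j\to-\infty$. The profiles are continuous, by strict convexity. By (Q2), for large $j$ there is a last time $\tau_j\le\tau_0^j$ with
$$\sup_{|y|\le1/\varepsilon}|v_j(y,\tau_j)-\sqrt{2d}|=\varepsilon,\tag{5.1}$$
and $\tau_j<2\tau_0^j$. On $[\tau_j,\tau_j+1]$ the bodies contain $B_1$. By Lemma 7, after shifting time, a subsequence of these flows converges locally smoothly.

A convex hypersurface has area at most $|\partial B_R|$ in $B_R$, so Gaussian areas pass to locally smooth limits. The Gaussian area of each flow thus tends to that of $\mathbb R^k\times S^d(\sqrt{2d})$ as $\tau\to-\infty$. By (Q2), the Gaussian area of the $j$-th flow at time $\tau_0^j$ has the same limit as $j\to\infty$. By the monotonicity formula, the limit flow is stationary.

So $K_\infty=\lim\bar K^j_{\tau_j}$ is a convex set that contains $B_1$ and is bounded by a shrinker. By the classification, it is a round tube of radius at most $\sqrt{2n}$ about a linear subspace $U$, possibly $U=0$. The subspace $U$ is symmetric.

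If $(y,z)\in U$, then $(y,-z)\in U$, and so $(0,z)\in U$. By (5.1) the slice of $K_\infty$ over $y=0$ is bounded, so $z=0$. Thus $U\subset\mathbb R^k$. Also $K_\infty$ contains $\{|y|\le1/\varepsilon,\ z=0\}$, and $1/\varepsilon>\sqrt{2n}$. Hence $U=\mathbb R^k$, and the radius is $\sqrt{2d}$. Then $v_j(\cdot,\tau_j)\to\sqrt{2d}$ locally uniformly, contradicting (5.1). ∎

*Proof of Theorem 1.* Take $\varepsilon$ from Theorem 2 and then $\tau_*$ from Lemma 8. Theorem 2 gives $\bar K^1_\tau=\bar K^2_\tau$ for all $\tau\le\tau_0$. The flows agree at later times by forward uniqueness. ∎

## 6. Symmetry and stability

We first recover [CDZ, Corollary 1.4].

**Corollary 9.** *After a rigid motion, every $k$-oval is $\mathbb Z_2^k\times O(n+1-k)$-symmetric.*

*Proof.* Fix $\varepsilon$ and $\eta$ as in (4.4). Let $G\ge0$ be the compactly supported radial function with $DG=-y\,\eta\,e^{-|y|^2/4}$, and put $J(a)=\int G(y)\,v(y+a,\tau_0)\,dy$. By (1.1), as $\tau_0\to-\infty$,
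$$|\tau_0|\,\big(J(a)-J(0)\big)\to-\tfrac{\sqrt{2d}}4\,|a|^2\int G\qquad\text{uniformly for }|a|\le1 .$$
So for very negative $\tau_0$ the function $J$ has a critical point $a$ with $|a|<1$.

Translate the flow so that its profile becomes $v(y+e^{(\tau-\tau_0)/2}a,\tau)$. For very negative $\tau_0$ the new flow is $\varepsilon$-cylindrical up to $\tau_0$. The equation $DJ(a)=0$ says that its profile satisfies $\langle\eta v(\tau_0),y_i\rangle_{\mathcal H}=0$ for all $i$.

Now rotate $\mathbb R^k$ to diagonalize the matrix $\langle\eta v(\tau_0),y_iy_j\rangle_{\mathcal H}$. Then $\Pi(\eta v)(\tau_0)$ is even in each $y_i$. By the first inequality in (4.4), the flow equals its reflection in each hyperplane $\{y_i=0\}$. ∎

**Corollary 10.** *There are $\kappa>0$ and $\tau_*$ with the following property. Let two $k$-ovals be $\kappa$-quadratic at $\tau_0\le\tau_*$, let $l>0$, and put $\delta=\|\Pi(v^1_{\mathcal C}-v^2_{\mathcal C})(\tau_0)\|$. If $\delta\le\delta_0(\tau_0,l)$, then for $\tau\in[\tau_0-l,\tau_0]$ the hypersurface $\bar M^1_\tau$ is the normal graph of a function $\zeta(\tau)$ over $\bar M^2_\tau$, and for every $j$,*
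$$\|\zeta(\tau)\|_{C^j}\le C(\tau_0,l,j)\,\delta,\qquad\delta\le C\|\zeta(\tau_0)\|_{C^0}.$$

*Proof.* By Lemma 8, Theorem 2 applies. For concave functions, convergence in $L^2(B_2)$ implies uniform convergence on $\overline{B_1}$. So for small $\kappa$, (Q1) gives $v_i(y,\tau_0)\le v_i(0,\tau_0)-\frac1{4|\tau_0|}$ when $|y|=1$. By concavity and (2.5), $\bar K^i_{\tau_0}\subset B_{C|\tau_0|}$.

Iterating Lemma 7 bounds the diameters and all curvature derivatives on $[\tau_0-l-1,\tau_0]$ in terms of $\tau_0$ and $l$. Since $x\cdot\nu\ge1$, all derivatives of the radial functions $\varrho_i$ are bounded as well. Their difference therefore solves a linear uniformly parabolic equation on $S^n$ with controlled coefficients.

By Theorem 2, $\|\varrho_1-\varrho_2\|_{L^1}\le C(\tau_0,l)\delta$ on this interval. Hence $\|\varrho_1-\varrho_2\|_{C^j}\le C(\tau_0,l,j)\delta$ on $[\tau_0-l,\tau_0]$ for every $j$. For small $\delta$, the implicit function theorem gives the normal graph and the first estimate.

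Conversely, both bodies contain $B_1$, so at time $\tau_0$ each lies in the dilate of the other by the factor $1+\|\zeta(\tau_0)\|_{C^0}$. By (2.5), $\phi\le C|x|^{-m}$ on both bodies. Polar coordinates then give $V(\tau_0)\le C\|\zeta(\tau_0)\|_{C^0}$. Finally, $\delta\le CV(\tau_0)$ by (4.3). ∎

Under the normalizations of the stability theorem [CDZ, Theorem 1.5], the distance between the spectral ratio parameters is comparable to $|\tau_0|\delta$. So Corollary 10 recovers the Lipschitz dependence of the oval on those parameters. In the reverse direction it gives the constant $C|\tau_0|$, whereas [CDZ] states a constant independent of $\tau_0$. We do not prove that refinement, which plays no role in Theorem 1.

## References

[ADS] S. Angenent, P. Daskalopoulos, N. Sesum, *Uniqueness of two-convex closed ancient solutions to the mean curvature flow*, Ann. of Math. 192 (2020), 353–436.

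[BL1] R. Bamler, Y. Lai, *The PDE-ODI principle and cylindrical mean curvature flows*, arXiv:2512.25050.

[BL2] R. Bamler, Y. Lai, *Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture*, arXiv:2512.24524.

[CDDHS] B. Choi, P. Daskalopoulos, W. Du, R. Haslhofer, N. Sesum, *Classification of bubble-sheet ovals in $\mathbb R^4$*, arXiv:2209.04931.

[CDZ] B. Choi, W. Du, J. Zhu, *Rigidity of ancient ovals in higher dimensional mean curvature flow*, arXiv:2504.09741.

[CDZhao] B. Choi, W. Du, Z. Zhao, *Classification of ancient ovals in higher dimensional mean curvature flow*, arXiv:2601.09441.

[CH] K. Choi, R. Haslhofer, *Ancient cylindrical flows with fast or slow convergence*, arXiv:2608.30787.

[CM] T. Colding, W. Minicozzi, *Generic mean curvature flow I: generic singularities*, Ann. of Math. 175 (2012), 755–833.

[DH] W. Du, R. Haslhofer, *On uniqueness and nonuniqueness of ancient ovals*, arXiv:2105.13830.

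[DZ] W. Du, J. Zhu, *Spectral quantization for ancient asymptotically cylindrical flows*, arXiv:2211.02595.

[EH] K. Ecker, G. Huisken, *Interior estimates for hypersurfaces moving by mean curvature*, Invent. Math. 105 (1991), 547–569.

[HK] R. Haslhofer, B. Kleiner, *Mean curvature flow of mean convex hypersurfaces*, Comm. Pure Appl. Math. 70 (2017), 511–546.

[Hu] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990), 285–299.

[Li] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
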